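\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[unicode]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\operatorname{pr}}

\begin{document}

\title[Topology change of integral manifolds]
{Topology change of integral manifolds\protect\\ in the spatial $n$-body problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The integral manifolds of the spatial $n$-body problem are the level sets of energy and angular momentum. By a theorem of Albouy, their topology can change only at relative equilibria and at critical points at infinity. We study his question whether it has to change there. For all $n$ and all masses, we express the homology of the integral manifolds through one function on the configuration space, and we compute the local homology of each singular level from planar subsystems. We deduce that the homotopy type changes at every level whose critical points, finite or at infinity, are non-degenerate and of equal index. For each $n$ there is a non-empty open set of masses for which the topology changes at all singular levels. In general the answer is negative: for suitable five masses, the integral manifolds on the two sides of a non-degenerate bifurcation level are diffeomorphic, both in the plane and in space.
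\end{abstract}

\maketitle

\section{Introduction and notation}

Let $m_1,\dots,m_n$ be positive masses, $n\ge3$. We give $(\R^3)^n$ the inner product $\langle q,q'\rangle=\sum m_i\,q_i\cdot q_i'$. We write $Z$ for the set of configurations without collision and $E$ for the subspace $\sum m_iq_i=0$, of dimension $d:=3n-3$. On $(Z\cap E)\times E$, energy and angular momentum are
\[
H=\tfrac12|v|^2-U(q),\qquad J=\sum_i m_i\,q_i\times v_i,\qquad
\text{where }\ U=\sum_{i<j}\frac{m_im_j}{|q_i-q_j|}.
\]
By rotation and scaling, any non-zero angular momentum can be made equal to the vertical vector $e=(0,0,1)$. The \emph{integral manifolds} and the corresponding sublevel sets are
\[
M_h:=\{J=e,\ H=h\}\quad\text{and}\quad W_h:=\{J=e,\ H\le h\}.
\]
The group $SO(2)$ of rotations about $e$ acts freely on them. To treat the full and the reduced manifolds together, we let $\Gamma$ be either the trivial group or $SO(2)$, and put $\gamma:=\dim\Gamma$. Unless $h$ is the energy of a relative equilibrium, $M_h/\Gamma$ is an orientable manifold of dimension $2d-4-\gamma$.

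Since $M_h$ is not compact, its topology may also change at levels without critical points. Albouy \cite{Al} determined the possible levels. To describe them, let $I$ be the moment of inertia about the vertical axis. For a partition $\pi$ of $\{1,\dots,n\}$ into $|\pi|$ blocks, let $U_\pi$ be the sum of those terms of $U$ for which $i$ and $j$ are in the same block. Put
\[
F:=U+\tfrac12I\quad\text{and}\quad F_\pi:=U_\pi+\tfrac12I .
\]
Let $Z_\pi\supseteq Z$ be the set of configurations without collision inside a block, and let $P_\pi:=Z_\pi\cap(\R^2)^n$ be its horizontal part. The function $F_\pi|_{P_\pi}$ is proper and semi-algebraic, so it has finitely many critical values.

We call its critical points \emph{cluster equilibria}. In a cluster equilibrium every block is a planar central configuration, normalized to rotate with angular velocity one. The critical values $\nu$ are the \emph{singular values}, and the numbers
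\begin{equation}\label{eq:nu}
h=-\tfrac4{27}\,\nu^3
\end{equation}
are the \emph{singular energies}. For $|\pi|=1$ we get the relative equilibria. For $|\pi|>1$ we get the \emph{critical points at infinity}, where one should imagine the blocks infinitely far apart along the vertical axis.

If $\pi$ has $k$ blocks with more than one body, then a $k$-torus rotates these blocks independently. A cluster equilibrium is \emph{non-degenerate} if the kernel of the Hessian of $F_\pi|_{P_\pi}$ is the tangent space of its torus orbit. Its \emph{index} is
\[
\lambda:=n-|\pi|+\text{Morse index of }F_\pi|_{P_\pi}.
\]

Albouy's theorem says that the topology of $M_h$ is locally constant away from the singular energies. He also raised the converse question (see \cite[Sect.~1]{KM}): {\it does the topology always change when $h$ passes such a level?}

For the planar problem, studied by Smale \cite{Sm}, there are no critical points at infinity of negative energy. There the answer is positive for a level containing one non-degenerate relative equilibrium and its mirror image; see McCord \cite{Mc1} and Knauf and Martynchuk \cite{KM}. In space, McCord, Meyer and Wang \cite{MMW} gave a positive answer for $n=3$. McCord obtained formulae for the homology for general $n$ in terms of a blow-up of the configuration space \cite{Mc2}, and evaluated them for four equal masses \cite{Mc3}; see also \cite{HM}. To our knowledge, the spatial question has not been settled in any other case.

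In this paper we treat all $n$. In Section~\ref{sec:levels} we express the homology of $M_h/\Gamma$, for arbitrary masses, through the function $U\sqrt I$, or equivalently $F$ (Theorem~\ref{thm:homology}). No blow-up is needed. In Section~\ref{sec:infinity} we compute the local homology of every singular level, again for arbitrary masses. It follows that every non-degenerate cluster equilibrium causes a bifurcation (Theorem~\ref{thm:bifurcation}). A bifurcation need not change the abstract topological type, but we prove in Theorem~\ref{thm:change} that
\begin{quote}\it
the Betti numbers of $M_h$ and of $M_h/SO(2)$ change at every singular level whose cluster equilibria are non-degenerate and of equal index.
\end{quote}
The handle counting of \cite{KM} does not suffice for this. The Palais--Smale condition fails at infinity, and a critical torus contributes handles of adjacent indices, whose effects might compensate each other.

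Section~\ref{sec:applications} contains consequences for arbitrary and for generic masses. We also show that, for every $n$, the topology changes at \emph{all} singular energies on a non-empty open set of masses (Theorem~\ref{thm:open}). We do not prove this for almost all masses. For all masses it is false, since by Theorem~\ref{thm:counter}
\begin{quote}\it
there are five masses and a bifurcation level, containing only non-degenerate relative equilibria, such that the integral manifolds just above and just below it are diffeomorphic.
\end{quote}
So Albouy's question has a negative answer, in the plane as well as in space, and the condition on the indices cannot be omitted. The analytic lemmas used in Section~\ref{sec:applications} are proved in the Appendix.

Coefficients are taken in an arbitrary field. We write $H_*^\Gamma$ for Borel equivariant homology. This is ordinary homology if $\Gamma$ is trivial, and the homology of the quotient if the action is free. Our constructions are $\Gamma$-equivariant, so they pass to the approximations $X\times_\Gamma S^{2N+1}$ of the Borel construction of a space $X$. All spaces are semi-algebraic, so their homology has finite dimension in each degree.

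\section{Level sets of energy and angular momentum}\label{sec:levels}

Let $h<0$, define $\nu>0$ by \eqref{eq:nu}, and put $a:=\sqrt{-2h}$, so that $\nu=\frac32a^{2/3}$. On the connected manifold $\Sigma:=\{s\in Z\cap E\mid |s|=1\}$ consider the function $G:=U\sqrt I$. We set
\[
Q_h:=\{s\in\Sigma\mid G(s)\ge a\}\quad\text{and}\quad Z^\nu:=\{q\in Z\mid F(q)<\nu\}.
\]

\begin{theorem}\label{thm:homology}
Assume that $h<0$ is not the energy of a relative equilibrium. Then
\begin{align*}
H_j(M_h/\Gamma)&\cong H_j(Q_h/\Gamma) &&(j\le 3n-6),\\
H_{3n-6+i}(M_h/\Gamma)&\cong H_i^\Gamma(Z,Z^\nu) &&(i\ge 2-\gamma).
\end{align*}
\end{theorem}

For the reduced manifold this covers all degrees. For $M_h$ itself, the one remaining Betti number is determined by $\chi(M_h)=0$.

As in \cite{Sm,MMW,Mc2}, we begin with the projection $\pr(q,v):=q/|q|$ to the \emph{Hill region}
\[
B_h:=\{s\in\Sigma\mid U(s)\,|\omega\times s|\ge a\,|\omega\cdot e|\ \text{ for all }\omega\in\R^3\}.
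\]
This set is closed in $\Sigma$, and the choice $\omega=e$ shows that $B_h\subseteq Q_h$. Since $G$ vanishes for configurations on the vertical axis, $\Gamma$ acts freely on $Q_h$.

\begin{lemma}\label{lem:projection}
In cohomology, with or without compact supports, $\pr$ induces isomorphisms $H^j(B_h/\Gamma)\to H^j(W_h/\Gamma)$ for all $j$, and $H^j(B_h/\Gamma)\to H^j(M_h/\Gamma)$ for $j\le d-3$.
\end{lemma}

\begin{proof}
Write $q=s/u$ with $s\in\Sigma$ and $u>0$. Let $L_s\subseteq E$ be the orthogonal complement of $\{\omega\times s\mid\omega\perp e\}$. Its dimension is $d-1$ if $s$ lies on a horizontal line, and $d-2$ otherwise. Let $w_s$ be the orthogonal projection of $e\times s$ to $L_s$, so that
\begin{equation}\label{eq:w}
|w_s|=\min\{|\omega\times s|\ :\ \omega\cdot e=1\}.
\end{equation}
Since $\omega\cdot J(s,v)=\langle\omega\times s,v\rangle$, the equation $J(q,v)=e$ means that $v\in L_s$ and $u=\langle w_s,v\rangle$. The equation $H=h$ then reads
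\begin{equation}\label{eq:fiber}
|v-U(s)w_s|^2=U(s)^2|w_s|^2+2h ,
\end{equation}
and $H\le h$ is the corresponding inequality. In both cases $u\ge a^2/(2U(s))>0$ holds automatically. Hence $W_h$ and $M_h$ are mapped properly onto $B_h$, and the fibers do not change when we divide by $\Gamma$. The fibers in $W_h$ are balls or points, which proves the first claim.

The fibers in $M_h$ are points or spheres of dimension $d-3$ or $d-2$. By the Leray spectral sequence, it remains to show that the sheaf $R^{d-3}\pr_*$ has no non-zero section. Its stalks vanish outside the image of
\[
O:=\{s\in\Sigma\mid s\text{ is not collinear and }U(s)|w_s|>a\}.
\]
The set $O$ is open in $\Sigma$, and over $O$ the projection is a sphere bundle. So the support of a section, pulled back to $\Sigma$, is closed and is a union of components of $O$. As $\Sigma$ is connected and $O\ne\Sigma$, the support is empty.
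\end{proof}

The function $|w_s|$ is discontinuous at the horizontal collinear configurations, which makes $B_h$ difficult to study directly. The next lemma removes this difficulty.

\begin{lemma}\label{lem:hill}
The restriction $H^*(Q_h/\Gamma)\to H^*(B_h/\Gamma)$ is an isomorphism, with or without compact supports.
\end{lemma}

\begin{proof}
Both spaces map properly to $\Sigma/SO(3)$. By comparison of the Leray spectral sequences, it suffices to show that the inclusion is a homotopy equivalence on each fiber. So we fix $s$, put $t:=a^2/U(s)^2$ and consider the configurations $gs$ with $g\in SO(3)$.

Let $s$ be non-collinear, with principal moments of inertia $I_1,I_2,I_3>0$. Write $b=g^{-1}e\in S^2$ in the principal axes. The conditions $gs\in Q_h$ and $gs\in B_h$ are, respectively,
\[
\sum_j(I_j-t)\,b_j^2\ge0\qquad\text{and}\qquad\sum_j\frac{I_j-t}{I_j}\,b_j^2\ge0 .
\]
Shrinking the coordinates $b_j$ with $I_j<t$ to zero retracts both sets by deformation onto the same, possibly empty, subsphere. This settles the case $\Gamma=SO(2)$. For trivial $\Gamma$, we lift the equivalence to the circle bundle $g\mapsto g^{-1}e$.

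If $s$ is collinear, its orbit is the sphere of directions $\ell$ of the line. The two conditions are then $1-\ell_3^2\ge t$ and $(\ell_3=0,\ t\le1)$. Either both sets are empty, or the first is a band that retracts equivariantly onto the second, the equator.
\end{proof}

\begin{lemma}\label{lem:duality}
There are isomorphisms $H_c^{d-1-\gamma-i}(Q_h/\Gamma)\cong H_i^\Gamma(Z,Z^\nu)$, compatible with the inclusions obtained by varying $h$.
\end{lemma}

\begin{proof}
Remove the configurations on the vertical axis from $\Sigma$. The quotient of the rest by $\Gamma$ is an orientable manifold of dimension $d-1-\gamma$, in which $Q_h/\Gamma$ is closed. Duality and excision identify the left-hand side with $H_i^\Gamma(\Sigma,\{G<a\})$.

A point of $Z$ is uniquely a translate of $\varrho s$ by a vector $b\in\R^3$, with $\varrho>0$ and $s\in\Sigma$. In these coordinates
\[
F=U(s)/\varrho+\tfrac12\varrho^2I(s)+\tfrac12(b_1^2+b_2^2)\textstyle\sum m_i .
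\]
This is a convex function of $(\varrho,b)$ with infimum $\frac32G(s)^{2/3}$. So the equivariant projections $Z\to\Sigma$ and $Z^\nu\to\{G<a\}$ are homotopy equivalences.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:homology}]
The first formula follows from Lemmas~\ref{lem:projection} and \ref{lem:hill}. Poincar\'e duality gives $H_{d-3+i}(M_h/\Gamma)\cong H_c^{d-1-\gamma-i}(M_h/\Gamma)$. For $i\ge2-\gamma$ the degree on the right is at most $d-3$, and the three lemmas yield the second formula.
\end{proof}

\section{Singular energy levels}\label{sec:infinity}

\subsection{Local homology}
Fix $\nu>0$ and a small $\varepsilon>0$. We write $Z^\pm:=Z^{\nu\pm\varepsilon}$, and we let $Z_\pi^\pm$ and $P_\pi^\pm$ be the subsets of $Z_\pi$ and $P_\pi$ where $F_\pi<\nu\pm\varepsilon$. Our aim is to compute
\[
C_*:=H_*^\Gamma(Z^+,Z^-).
\]
For this we associate three maps to each \emph{ordered} partition $\pi$. Put $r:=n-|\pi|$.

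\emph{Thickening.} Let $D_\pi$ be the closed unit ball in the $r$-dimensional space of heights $z\in\R^n$ whose sum over each block vanishes. For $x\in P_\pi$ and $z\in D_\pi\setminus\{0\}$ we have $F_\pi(x,z)<F_\pi(x,0)$. By compactness, the difference exceeds $2\varepsilon$ on $P_\pi^+\times\partial D_\pi$ if $\varepsilon$ is small. So the product with $(D_\pi,\partial D_\pi)$ defines
\[
\tau\colon H^\Gamma_{*-r}(P_\pi^+,P_\pi^-)\to H_*^\Gamma(Z_\pi^+,Z_\pi^-).
\]

\emph{Stacking.} Let $t_R\colon Z_\pi\to Z_\pi$ translate the $j$-th block by $jRe$. For large $R$ it maps a given compact set into $Z$, and $F\circ t_R\to F_\pi$ uniformly on that set as $R\to\infty$. Chains have compact support and our sublevel sets are defined by strict inequalities. So applying $t_R$ with $R$ large gives well-defined maps
\[
\sigma\colon H_*^\Gamma(Z_\pi^+,Z_\pi^-)\to C_*\quad\text{and}\quad
\sigma\colon H_*^\Gamma(Z_\pi,Z_\pi^+)\to H_*^\Gamma(Z,Z^+).
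\]

\emph{Forgetting.} Since $F_\pi\le F$, we have an inclusion $(Z,Z^+,Z^-)\subseteq(Z_\pi,Z_\pi^+,Z_\pi^-)$. It induces maps $\rho$ in the opposite direction.

Both $\sigma$ and $\rho$ commute with the boundary maps of these triples. The maps $t_R$ preserve $F_\pi$, and $t_0$ is the identity. Hence
\begin{equation}\label{eq:retract}
\rho\,\sigma=\mathrm{id}.
\end{equation}

\begin{proposition}\label{prop:local}
For arbitrary masses, the maps $\sigma\tau$ give an isomorphism
\[
\bigoplus_{\pi\ \mathrm{ordered}}H^\Gamma_{*-n+|\pi|}(P_\pi^+,P_\pi^-)\ \cong\ C_* .
\]
\end{proposition}

\begin{proof}
We stratify by heights, in the manner of Fox and Neuwirth \cite{FN}. Let $S_\pi\subseteq Z$ consist of the configurations whose horizontal layers, from bottom to top, are the blocks of $\pi$. Thus
\[
S_\pi=P_\pi\times\{z_1<\dots<z_{|\pi|}\}.
\]
This is a submanifold of codimension $n-|\pi|$, whose normal bundle is trivialized by $D_\pi$. Put $S_\pi^\pm:=S_\pi\cap Z^\pm$.

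On $S_\pi$ the function $F-F_\pi$ is non-negative, decreases in each gap $z_{j+1}-z_j$, and tends to zero when all gaps tend to infinity. A compact family in $P_\pi^\pm$ therefore lifts to $S_\pi^\pm$ if all gaps are taken large. A compact family in $S_\pi^\pm$ can be deformed to such a lift by increasing the gaps. So the projections $S_\pi^\pm\to P_\pi^\pm$ are weak homotopy equivalences.

Let $Y_r$ be the union of $Z^-$ and the set of configurations in $Z^+$ with at least $n-r$ different heights. These sets are open, and
\[
Z^-=Y_{-1}\subseteq Y_0\subseteq\dots\subseteq Y_{n-1}=Z^+ .
\]
The difference $Y_r\setminus Y_{r-1}$ is the disjoint union of the sets $S_\pi^+\setminus S_\pi^-$ with $|\pi|=n-r$. Excision and the Thom isomorphism give
\begin{equation}\label{eq:thom}
H_*^\Gamma(Y_r,Y_{r-1})\cong\bigoplus_{|\pi|=n-r}H^\Gamma_{*-r}(S_\pi^+,S_\pi^-)
\cong\bigoplus_{|\pi|=n-r}H^\Gamma_{*-r}(P_\pi^+,P_\pi^-).
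\end{equation}
If $\xi$ is a cycle of $(P_\pi^+,P_\pi^-)$, then for large $R$ the chain $t_R(\xi\times D_\pi)$ is a cycle of $(Y_r,Z^-)$. It is the product of a lift of $\xi$ to $S_\pi$ with a normal disk, and it meets no other stratum of codimension $r$. So its image in \eqref{eq:thom} is $\xi$. This gives a right inverse of $H_*^\Gamma(Y_r,Z^-)\to H_*^\Gamma(Y_r,Y_{r-1})$. The exact sequence of the triple $(Y_r,Y_{r-1},Z^-)$ therefore splits, and the claim follows by induction on $r$.
\end{proof}

Consider a non-degenerate cluster equilibrium of value $\nu$ and index $\lambda$, whose orbit is a $k$-torus. Let $T$ be the torus that rotates $k-\gamma$ of its $k$ non-trivial blocks. Then $T\times\Gamma$ preserves $F_\pi$ and acts simply transitively on the orbit. By the Morse lemma on a slice, the orbit contributes to $H_*^\Gamma(P_\pi^+,P_\pi^-)$ a direct summand
\begin{equation}\label{eq:summand}
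H_*(T)\cdot\xi ,
\end{equation}
a shifted copy of $H_*(T)$. Here $\xi$ is the class of a descending disk, and the dot denotes the product induced by the action of $T$. The image of this summand in $C_*$ occupies the degrees $\lambda,\dots,\lambda+k-\gamma$.

\subsection{Topology change}
We call $h_0$ a \emph{bifurcation value} if $H\colon\{J=e\}/\Gamma\to\R$ is not a topologically trivial fibration over any neighborhood of $h_0$. In the next two theorems, $h_0=-\frac4{27}\nu^3<0$.

\begin{theorem}\label{thm:bifurcation}
If $H_*^\Gamma(P_\pi^+,P_\pi^-)\neq0$ for some $\pi$ and all small $\varepsilon$, then $h_0$ is a bifurcation value. In particular, this is so if
\begin{enumerate}[\rm 1)]
\item some cluster equilibrium of value $\nu$ is non-degenerate, or
\item $\nu=\min F_\pi|_{P_\pi}$ for some $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $h'<h_0<h''$ correspond to $\nu+\varepsilon$ and $\nu-\varepsilon$. If the fibration is trivial over $[h',h'']$, then $(W_{h''}\setminus W_{h'})/\Gamma$ is a product with a half-open interval, so its cohomology with compact supports vanishes. Then $H_c^*(W_{h''}/\Gamma)\to H_c^*(W_{h'}/\Gamma)$ is an isomorphism. By Lemmas~\ref{lem:projection}--\ref{lem:duality}, so is $H_*^\Gamma(Z,Z^-)\to H_*^\Gamma(Z,Z^+)$. Thus $C_*=0$, contrary to Proposition~\ref{prop:local}.

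In case 1) the hypothesis holds by \eqref{eq:summand}. In case 2) the set $P_\pi^-$ is empty and $P_\pi^+$ is not.
\end{proof}

\begin{theorem}\label{thm:change}
Let $\nu>0$ be a singular value. Assume that all cluster equilibria of value $\nu$ are non-degenerate and have the same index. Then for $h'<h_0<h''$ close to $h_0$, the manifolds $M_{h'}/\Gamma$ and $M_{h''}/\Gamma$ have different Betti numbers.

More generally, the conclusion holds if there is one non-degenerate cluster equilibrium of value $\nu$, with index $\lambda$ and a $k$-dimensional orbit, such that
\begin{equation}\label{eq:gap}
C_{\lambda-1}=0\quad\text{and}\quad C_{\lambda+k-\gamma+1}=0 .
\end{equation}
\end{theorem}

\begin{proof}
Under the first assumption, an equilibrium with maximal $k$ satisfies \eqref{eq:gap}, by Proposition~\ref{prop:local} and \eqref{eq:summand}. So it is enough to prove the second statement.

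Put $b_i^\pm:=\dim H_i^\Gamma(Z,Z^\pm)$, and let $K_i\subseteq C_i$ be the image of the boundary map $\partial\colon H_{i+1}^\Gamma(Z,Z^+)\to C_i$. The exact sequence of the triple gives
\begin{equation}\label{eq:count}
b_i^--b_i^+=\dim(C_i/K_i)-\dim K_{i-1}.
\end{equation}

Suppose that the Betti numbers do not change. We claim that $b_i^-=b_i^+$ for all $i$. For $i\ge2-\gamma$ this is Theorem~\ref{thm:homology}. Also $b_0^\pm=0$, since $Z$ is connected and $Z^\pm\ne\emptyset$. There remains the case $i=1$ with $\Gamma$ trivial, for which it suffices to know that $C_*$ has Euler characteristic zero. This follows from Proposition~\ref{prop:local}: if $\pi$ has a non-trivial block, a circle acts freely on $P_\pi^\pm$, and otherwise both sets are open balls.

Now \eqref{eq:count}, for $i=\lambda$ and $i=\lambda+k-\gamma+1$, together with \eqref{eq:gap} gives
\begin{equation}\label{eq:bad}
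K_\lambda=C_\lambda\quad\text{and}\quad K_{\lambda+k-\gamma}=0 .
\end{equation}
Order the partition $\pi$ of the given equilibrium in any way, and take $T$ and $\xi$ as in \eqref{eq:summand}. By \eqref{eq:bad}, $\sigma\tau\xi=\partial\zeta$ for some $\zeta\in H^\Gamma_{\lambda+1}(Z,Z^+)$. Applying $\rho$ and \eqref{eq:retract}, we obtain $\tau\xi=\partial\rho\zeta$.

The torus $T$ acts on the triple $(Z_\pi,Z_\pi^+,Z_\pi^-)$, although in general it does not act on $Z$. This action commutes with $\Gamma$ and with thickening. Therefore
\[
\tau([T]\cdot\xi)=\pm[T]\cdot\partial\rho\zeta=\pm\partial([T]\cdot\rho\zeta).
\]
Applying $\sigma$, we see that $\sigma\tau([T]\cdot\xi)$ belongs to $K_{\lambda+k-\gamma}$. This class is non-zero by \eqref{eq:summand} and Proposition~\ref{prop:local}, which contradicts \eqref{eq:bad}.
\end{proof}

The partition into single bodies gives the singular energy $0$. The range $h\ge0$ was studied by Cabral \cite{Ca}; we include a short argument for completeness.

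\begin{proposition}\label{prop:zero}
For all masses, the Betti numbers of $M_h/\Gamma$ change at $h=0$.
\end{proposition}

\begin{proof}
By Poincar\'e duality we may compare the groups $H_c^{d-3}(M_h/\Gamma)$. For small $\nu>0$, the proof of Proposition~\ref{prop:local} shows that $Z^\nu$ consists of $n!$ contractible components. Since $H_2(Z)\neq0$, it follows for both choices of $\Gamma$ that $H^\Gamma_{2-\gamma}(Z,Z^\nu)\ne0$. So the group in question is non-zero for small negative $h$.

For $h>0$, the fiber over $s$ is the part of the sphere \eqref{eq:fiber} where $\langle w_s,v\rangle>0$. Over collinear $s$ it is empty or an open $(d-2)$-disk. Over the non-collinear configurations we get a bundle of open $(d-3)$-disks whose base has no compact component. So the group vanishes.
\end{proof}

\begin{example}[Three bodies]\label{ex:three}
For $n=3$ the positive singular values come from the three pairs (index $1$), from Lagrange's configurations (index $2$) and from Euler's configurations (index $3$). All of these are non-degenerate, and the value increases strictly from each type to the next. So we recover, for all masses, the topology changes found in \cite{MMW}. \hfill$\Diamond$
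\end{example}

\section{Applications}\label{sec:applications}

Below, \emph{the topology changes} means that the Betti numbers of both $M_h$ and $M_h/SO(2)$ change.

\subsection{Arbitrary and generic masses}

\begin{corollary}
For all $n\ge3$ and all masses, the topology changes at a negative energy which is not that of a relative equilibrium.
\end{corollary}

\begin{proof}
Omitting interactions decreases $F_\pi$. So the smallest positive singular value is attained only for partitions whose sole non-trivial block is a pair. These cluster equilibria are non-degenerate of index $1$.
\end{proof}

\begin{corollary}
For every $n$ and an open dense set of masses, the topology changes at the energies of all cluster equilibria whose non-trivial blocks are one pair, one triple, or two pairs. For $n=4$ and such masses, it changes at all critical points at infinity.
\end{corollary}

\begin{proof}
By semi-algebraicity, there is an open dense set of masses on which, locally, the critical values of the $F_\pi|_{P_\pi}$ are finitely many smooth functions, attained along smooth families of critical points, and any two of them agree everywhere or nowhere. The derivative of such a function with respect to $m_i$ is $\partial F_\pi/\partial m_i$. It is positive if $i$ lies in a non-trivial block, and zero otherwise. So cluster equilibria of equal value have the same single bodies.

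For one pair or one triple the claim now follows from Example~\ref{ex:three}. A pair has the value $\frac32m_im_j(m_i+m_j)^{-1/3}$, so the three pairings of four bodies give different functions. Each of them is smaller than every critical value of the block formed by all four bodies. Hence Theorem~\ref{thm:change} applies. For the last statement, add Proposition~\ref{prop:zero}.
\end{proof}

\subsection{Rapidly decreasing masses}

Given a cluster equilibrium $x$ and one of its blocks $A$, consider the potential of the restricted problem,
\begin{equation}\label{eq:Phi}
\Phi(y)=\tfrac12|y|^2+\sum_{j\in A}\frac{m_j}{|y-x_j|}\qquad(y\in\R^2).
\end{equation}
We call its critical points the \emph{sites} of the block, and the value of $\Phi$ at a site its \emph{level}. If $A=\{j\}$, we count the critical circle as one site, a minimum of level $\frac32m_j^{2/3}$. We add bodies one at a time, following Xia \cite{Xi}, who used this method to obtain masses with only non-degenerate central configurations. In addition we have to control coincidences of singular values.

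\begin{theorem}\label{thm:open}
For every $n\ge3$ there is a non-empty open set of masses for which the topology changes at every singular energy.
\end{theorem}

\begin{proof}
We choose $m_1,\dots,m_l$, by induction on $l\le n$, so that the system of these $l$ bodies has the following properties.
\begin{enumerate}[(i)]
\item All cluster equilibria are non-degenerate. Two of them with equal values have the same partition and the same index.
\item Each site of a non-trivial block is a non-degenerate saddle, or a minimum whose Hessian has eigenvalues $\alpha_\pm$ with
\[0<\alpha_-<3^{l-n}\quad\text{and}\quad \alpha_++\tfrac12\alpha_->2.\]
In particular $\alpha_-<1<\alpha_+$.
\item Take a site in each of two, possibly identical, cluster equilibria of equal value. If their levels agree, then the sites belong to the same block and have the same Morse index.
\end{enumerate}
The case $l=1$ is trivial. Add a body of small mass $\epsilon$. By Lemma~\ref{lem:small}, a new cluster equilibrium arises from an old one, of value $\nu$ say, in one of two ways. Either the new body stays single and the value is $\nu$, or it occupies a site $p$ of level $\psi>0$ and the value is $\nu+\epsilon\psi+O(\epsilon^2)$. In the second case the Morse index increases by that of $p$. (If the site belongs to a single body, this follows from the explicit solution for a pair.) All new equilibria are non-degenerate, and up to rotations there are finitely many. It is therefore enough to examine coincidences that occur for arbitrarily small $\epsilon$. Such a coincidence of values forces equal $\nu$, and either both bodies are single or the levels $\psi$ agree. So (i) and (iii) for $l$ imply (i) for $l+1$.

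By Lemmas~\ref{lem:hillpoints} and \ref{lem:lagrange}, the sites of a new equilibrium are of four kinds.
\begin{enumerate}[(a)]
\item Continuations of the unoccupied old sites. Their levels change by $O(\epsilon)$.
\item If $p$ belongs to a non-trivial block: two sites for each positive eigenvalue $\alpha$ at $p$, of level $\psi+\frac32\alpha^{1/3}\epsilon^{2/3}+O(\epsilon)$.
\item If $p$ belongs to a single body: the five Lagrange points of the new pair. Their levels tend to $\psi$.
\item If the new body is single: its own site, whose level tends to $0$.
\end{enumerate}
A site of kind (b) is a saddle unless $p$ is a minimum and $\alpha=\alpha_-$. In that case its eigenvalues tend to $3\alpha_-$ and $\alpha_+-\alpha_-$. This substitution preserves $\alpha_++\frac12\alpha_-$, so (ii) holds for $l+1$. For kind (c) it holds by Lemma~\ref{lem:lagrange}, and for kind (a) by continuity.

To prove (iii), take two sites of equal level in new equilibria of equal value. If one is of kind (d), so is the other. Otherwise we let $\epsilon\to0$ and apply (iii) for $l$. The old sites from which they arise belong to the same block and have the same Morse index. If this block has become the new pair, the claim follows because the two Lagrange minima lie strictly below the three saddles. If not, the term $\epsilon^{2/3}$ shows that both sites are of kind (a), or both are of kind (b) with the same $\alpha$. For kind (a) the Morse indices are the old ones. A site of kind (b) is a minimum exactly if the old site is a minimum and $\alpha<1$. This completes the induction.

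Property (i) for $l=n$ persists for nearby masses, since the cluster equilibria stay in a compact set (Shub's lemma \cite{Sh}) and distinct values remain distinct. Now apply Theorem~\ref{thm:change} and Proposition~\ref{prop:zero}.
\end{proof}

\subsection{A bifurcation without topology change}

\begin{theorem}\label{thm:counter}
There are five positive masses and a bifurcation value $h_0<0$ with the following properties.
\begin{enumerate}[\rm 1)]
\item Up to rotation, the cluster equilibria of energy $h_0$ are two non-degenerate relative equilibria and their mirror images.
\item For $h'<h_0<h''$ close to $h_0$, and for both choices of $\Gamma$, the manifolds $M_{h'}/\Gamma$ and $M_{h''}/\Gamma$ are diffeomorphic.
\end{enumerate}
Statement {\rm 2)} also holds for the integral manifolds of the planar problem.
\end{theorem}

The idea is to let two components of a sublevel set of $G$, on planar shapes, merge at exactly the level where another component is born.

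\begin{proof}
We take the masses
\[
(m_1,\dots,m_5)=(1-\mu,\ \mu,\ \delta,\ \theta\delta,\ \eta),
\]
where first $\mu$, then $\delta$ and then $\eta$ is chosen small. Let $\nu_2$ be the critical value of the pair $\{1,2\}$, and let $\Phi$ be its potential \eqref{eq:Phi}. At the minima $L_4$ and $L_5$ of $\Phi$, denote the level by $\psi_0$ and the eigenvalues by $\alpha_+>\alpha_-$. The parameter $\theta$ varies in
\[
\Theta:=[\theta_0/2,\,2\theta_0],\qquad\theta_0:=(\alpha_+/\alpha_-)^{1/2}.
\]
By Lemma~\ref{lem:lagrange}, $\theta_0$ is of order $\mu^{-1/2}$, so $\theta>1$. All estimates below are uniform in $\theta\in\Theta$. In Steps 1--3, configurations are planar and taken up to rotation.

\smallskip
\emph{Step 1: the minimum for four bodies.}
Let $\nu_4$ be the minimum of $F$ for the first four bodies. Placing bodies $3$ and $4$ at $L_4$ and $L_5$ shows that $\nu_4\le\nu_2+(1+\theta)\delta\psi_0+O(\delta^2)$. So at a minimum $x$, the distance $\varrho$ of $(x_1,x_2)$ from the equilibrium of the pair is small. With positive constants $c_1,c_2$ we then have
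\[
F(x)-\nu_2-(1+\theta)\delta\psi_0\ \ge\ c_1\varrho^2-c_2\delta\varrho
+c_1\delta\sum_{j=3,4}\min(1,\varrho_j^2)+\frac{\theta\delta^2}{|x_3-x_4|},
\]
where $\varrho_j$ is the distance of $x_j$ from $\{L_4,L_5\}$. The left-hand side is at most $O(\delta^2)$, and $c_1\varrho^2-c_2\delta\varrho\ge-O(\delta^2)$. Hence $\varrho_j\to0$ as $\delta\to0$, and $|x_3-x_4|$ is bounded below. So bodies $3$ and $4$ tend to different Lagrange points.

Divide the equations of these two bodies by their masses and apply the implicit function theorem. It follows that there are exactly two global minima, that they are non-degenerate mirror images depending smoothly on $(\delta,\theta)$, and that
\begin{equation}\label{eq:nu4}
\nu_4=\nu_2+(1+\theta)\delta\psi_0+O(\delta^2).
\end{equation}

\smallskip
\emph{Step 2: the lowest sites.}
Let $\Psi$ be the potential \eqref{eq:Phi} of the minimum with $x_3$ near $L_4$. Fix a small $\kappa>0$, independent of $\delta$. Then $\{\Psi\le\psi_0+\kappa\}$ lies in two small disjoint disks about $L_4$ and $L_5$. By Lemma~\ref{lem:hillpoints} it contains eight critical points: minima $p_1,p_2$ and saddles $p_3,p_4$ near $L_4$, and minima $p_1',p_2'$ and saddles $p_3',p_4'$ near $L_5$. We number each group in order of increasing level. The levels are $\psi_0+\frac32\delta^{2/3}c+O(\delta)$, with $c$ as follows:
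\[
\begin{array}{c|cccc}
&p_1,p_2&p_3,p_4&p_1',p_2'&p_3',p_4'\\ \hline
c&\alpha_-^{1/3}&\alpha_+^{1/3}&\alpha_-^{1/3}\theta^{2/3}&\alpha_+^{1/3}\theta^{2/3}
\end{array}
\]
The cubic terms in Lemma~\ref{lem:lagrange} do not vanish. So Lemma~\ref{lem:hillpoints} gives $\Psi(p_3)<\Psi(p_4)$ and $\Psi(p_1')<\Psi(p_2')$. The table shows that $\Psi(p_2')-\Psi(p_3)$ has opposite signs at the two ends of $\Theta$.

\smallskip
\emph{Step 3: the fifth body.}
For five bodies, $F$ is the function of the first four plus $\eta$ times their potential at the position $y$ of the fifth. Put $\nu^*:=\nu_4+\eta(\psi_0+\kappa)$. On $\{F\le\nu^*\}$ the first four bodies are close to one of the two minima of Step~1, and $y$ stays in a compact set without collisions. Near the first minimum, the Morse lemma with parameters gives coordinates $(\tilde x,y)$ in which
\[
F=\nu_4+\eta\Psi_\eta(y)+|\tilde x|^2,
\]
where $\Psi_\eta\to\Psi$ smoothly as $\eta\to0$.

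Let $\mathcal S$ be the six-dimensional manifold of horizontal configurations in $\Sigma$, modulo $SO(2)$. Minimizing over scale and translations, as in Lemma~\ref{lem:duality}, replaces $F$ by $\frac32G^{2/3}$ on $\mathcal S$. This preserves critical points, Morse indices and the components of sublevel sets. So the compact set
\[
\mathcal S^*:=\{s\in\mathcal S\mid \tfrac32G(s)^{2/3}\le\nu^*\}
\]
consists of non-collinear shapes and contains exactly sixteen critical points of $G$, all non-degenerate. They are the continuations of the $p_j$ and $p_j'$, which we denote by the same letters, and their mirror images. By the intermediate value theorem we can choose $\theta$ so that
\begin{equation}\label{eq:order}
G(p_1),\,G(p_2),\,G(p_1')\ <\ a_0:=G(p_3)=G(p_2')\ <\ G(p_4)\ <\ G(p_3')\le G(p_4').
\end{equation}
The unprimed group, the primed group and their two mirror images lie in different components of $\mathcal S^*$. By the last statement of Lemma~\ref{lem:hillpoints}, passing $p_3$ joins the sublevel components of $p_1$ and $p_2$, and passing $p_3'$ joins those of $p_1'$ and $p_2'$. We put $h_0:=-a_0^2/2$.

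\smallskip
\emph{Step 4: no critical point at infinity has its value in $(\nu_4,\nu^*]$.}
We first check that for the first four bodies all values at infinity are smaller than $\nu_4$.
\begin{itemize}
\item If bodies $1$ and $2$ are in different blocks, the value is $O(\delta)$. Indeed, each critical value of a block of at most three bodies is the minimum of $F$ over all planar configurations, or over the collinear ones with a given order. We bound it by a fixed configuration with the heavy body, if any, at the origin.
\item If $\{1,2\}$ is a block, the value is $\nu_2+O(\delta^{5/3})$.
\item If $\{1,2,j\}$ is a block, the value is at most $\nu_2+\theta\delta(\psi_0+O(\mu^{2/3}))+O(\delta^2)$, by Lemmas~\ref{lem:small} and \ref{lem:lagrange}. Here $\theta\mu^{2/3}=O(\mu^{1/6})$, while $\psi_0$ is close to $\frac32$.
\end{itemize}
In each case the claim follows from \eqref{eq:nu4}.

Now consider a critical point at infinity for five bodies. If body $5$ is not single, then by Lemma~\ref{lem:small} its value is close to one of those just listed, and so is below $\nu_4$. If body $5$ is single, its value is a singular value of the first four bodies. Such a value is at most $\nu_4$, or exceeds $\nu_4$ by an amount independent of $\eta$. This proves Step~4, and with it statement 1). By Theorem~\ref{thm:bifurcation}, $h_0$ is a bifurcation value.

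\smallskip
\emph{Step 5: the diffeomorphism.}
Consider $\varphi:=\sqrt{-2H}$ on $N:=\{J=e,\ H<0\}/SO(2)$. Its regular levels have dimension $\ell=19$, or $\ell=13$ in the planar problem. We restrict $\varphi$ to the range of values that corresponds to $(\nu_4,\nu^*]$. By Step~4 and Lemma~\ref{lem:PS}, the Palais--Smale condition holds there. Moreover $\mathcal S^*$ is embedded in $N$, it contains all critical points in this range, $\varphi=G$ on it, and the Hessians are negative definite in the normal directions.

Choose Morse charts in which $\mathcal S$ is a coordinate subspace. Then choose a gradient-like vector field for $\varphi$ which is standard in these charts, is tangent to $\mathcal S$ along $\mathcal S^*$, and equals the normalized gradient outside a compact set. All ascending manifolds then lie in $\mathcal S$. Put $N_\pm:=\varphi^{-1}(a_0\pm\varepsilon)$.

The level $N_-$ contains the ascending $5$-sphere of $p_1$, which is the boundary of the component of $p_1$ in $\{G\le a_0-\varepsilon\}\subseteq\mathcal S$. It also contains the descending $(\ell-5)$-sphere of $p_3$. The latter meets $\mathcal S\cap N_-$ transversally in two points, one in the component of $p_1$ and one in that of $p_2$. So these two spheres meet transversally in a single point.

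The level $N_+$ contains the ascending $5$-sphere of $p_2'$. The descending sphere of $p_3'$ also flows down to $N_+$. Indeed, by \eqref{eq:order} only $p_4$ or its mirror image could obstruct this, and a connecting trajectory would lie in $\mathcal S^*$, where these points are not in the component of $p_3'$. As before, the two spheres meet transversally in a single point.

If two framed spheres of complementary dimensions meet transversally in one point, a neighborhood of their union is a product of spheres with a disk removed. The ambient manifold is then the connected sum of this product with the result of surgery on either sphere. The choice of framing does not matter, since a change of framing extends to a diffeomorphism of the product; cf.\ \cite[Chap.~VI]{Ko}.

Handles on one level may be attached in any order. So surgery on $N_-$ along the descending spheres of $p_3$ and its mirror image gives the same manifold $N_0$ as surgery on $N_+$ along the ascending spheres of $p_2'$ and its mirror image. Consequently both $N_-$ and $N_+$ have the form
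\begin{equation}\label{eq:sum}
N_0\ \#\ (S^5\times S^{\ell-5})\ \#\ (S^5\times S^{\ell-5}).
\end{equation}

We check that all summands are attached to the same component of $N_0$. The handles have index and coindex at least five. So the components of $N_-$, $N_0$ and $N_+$ correspond to those of the cobordism between $N_-$ and $N_+$. Let $h$ be the energy of $N_-$; the cobordism is contained in $W_h/SO(2)$. By Lemma~\ref{lem:projection} in degree zero, which holds in the plane for the same reason, different components of $N_-$ lie over different components of $B_h/SO(2)$. But the four critical points lie over $\{G\ge a_0-\varepsilon\}\subseteq\mathcal S$. This set is contained in $B_h/SO(2)$, and it is connected, being the complement of six disjoint balls.

Since $S^5\times S^{\ell-5}$ has an orientation-reversing diffeomorphism, an isotopy of $N_0$ that moves one pair of attaching disks in \eqref{eq:sum} to the other gives a diffeomorphism $N_-\to N_+$.

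Finally, the unreduced manifolds are principal circle bundles over $N_\pm$, and both are restrictions of one bundle over the cobordism. The summands in \eqref{eq:sum} are $2$-connected, so both Euler classes come from the same class on $N_0$. The diffeomorphism therefore preserves the Euler class and lifts to the total spaces.
\end{proof}

\begin{remark}
The planar theorem in \cite[Sect.~4.3]{KM} allows one mirror pair of critical points on a level. Theorem~\ref{thm:counter} shows that it does not extend to two pairs.
\end{remark}

\section{Appendix}

The first three lemmas concern small masses. They are of a well-known type, see \cite{Xi}, and we prove them in the form used above.

\begin{lemma}\label{lem:small}
Add a body of mass $\epsilon$ to a block $A$ of at least two bodies, whose masses range over a compact set of positive values. As $\epsilon\to0$, every sequence of planar critical points of $F$ has a subsequence converging to a configuration $(x,y)$ without collisions, where $x$ is a critical point for $A$ and $y$ is a site of $x$.

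If $x$ and $y$ are non-degenerate, there is exactly one critical orbit near $(x,y)$. It depends smoothly on $\epsilon$ and is non-degenerate. Its Morse index is the sum of those of $x$ and $y$, and its value is $F(x)+\epsilon\Phi(y)+O(\epsilon^2)$.
\end{lemma}

\begin{proof}
For all bodies, including the light one, the equations are
\begin{equation}\label{eq:cc}
x_i=\sum_{j\neq i}m_j\frac{x_i-x_j}{|x_i-x_j|^3}.
\end{equation}
Let $R=\max|x_i|$ be attained in the unit direction $u$. The strip $R/2\le u\cdot x\le R$ contains an open strip of width $R/(2n)$ without bodies. Sum \eqref{eq:cc}, with weights $m_i$, over the bodies beyond it. Their mutual forces cancel, and we get $R/2\le(2n/R)^2\sum m_j$. So $R$ is bounded.

Let $r_0$ be the least distance between bodies of $A$. The distance of the light body from $A$ is at least a constant times $r_0$, since otherwise one term of its equation would dominate all the others. Now separate a closest pair of $A$ by a line perpendicular to the segment joining it, and sum the equations of the bodies of $A$ on one side. All attractions across the line have normal components of the same sign. Hence $r_0^{-2}\le O(1)+O(\epsilon r_0^{-2})$, and $r_0$ is bounded below. We can therefore pass to the limit in \eqref{eq:cc}.

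The second part follows from the implicit function theorem for \eqref{eq:cc} on a slice to the rotations. On this slice the Hessian has diagonal blocks $\operatorname{Hess}F(x)+O(\epsilon)$ and $\epsilon(\operatorname{Hess}\Phi(y)+O(\epsilon))$, and off-diagonal blocks $O(\epsilon)$.
\end{proof}

\begin{lemma}\label{lem:hillpoints}
Let $\Phi_\epsilon$ be a smooth family of functions near $p\in\R^2$, and let $p_\epsilon=p+O(\epsilon)$. Assume that $p$ is a critical point of $\Phi_0$ with distinct non-zero eigenvalues, and let $\Phi^{(3)}$ be the cubic Taylor term at $p$. For small $\epsilon>0$, the critical points of $\Phi_\epsilon(y)+\epsilon/|y-p_\epsilon|$ in a fixed small neighborhood of $p$ are the following. Each positive eigenvalue $\alpha$, with unit eigenvector $u$, gives two critical points, with values
\[
\Phi_\epsilon(p_\epsilon)+\tfrac32\alpha^{1/3}\epsilon^{2/3}\pm\epsilon\,\Phi^{(3)}(u)/\alpha+O(\epsilon^{4/3}).
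\]
Their eigenvalues tend to $3\alpha$ and $\beta-\alpha$, where $\beta$ is the other eigenvalue at $p$. If $p$ is a minimum, the two descending gradient lines of each saddle end at the two different minima.
\end{lemma}

\begin{proof}
At a critical point $|\nabla\Phi_\epsilon(y)|=\epsilon/|y-p_\epsilon|^2$, so $|y-p_\epsilon|$ is of exact order $t:=\epsilon^{1/3}$. Put $y=p_\epsilon+t\xi$, subtract $\Phi_\epsilon(p_\epsilon)$ and divide by $t^2$. In principal axes the function becomes
\[
\tfrac12(\alpha\xi_1^2+\beta\xi_2^2)+1/|\xi|+t\,\Phi^{(3)}(\xi)+O(t^2).
\]
For $t=0$ its critical points are $\pm\alpha^{-1/3}u$ for the positive eigenvalues $\alpha$. They have the value $\frac32\alpha^{1/3}$ and the eigenvalues $3\alpha$ and $\beta-\alpha$. If $\alpha>\beta>0$, the axis through the saddles is invariant under the gradient flow, and each complementary half-plane contains one minimum. So the descending lines of a saddle end at different minima. All these statements persist under small smooth perturbations.
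\end{proof}

\begin{lemma}\label{lem:lagrange}
Consider a pair with masses $1-\mu$ and $\mu$, for small $\mu$. Its sites are two global minima $L_4,L_5$ and three non-degenerate saddles, all of level $\frac32+O(\mu^{2/3})$. At the minima, $\alpha_++\alpha_-=3$ and $\alpha_-=\frac94\mu+O(\mu^2)$, and $\Phi^{(3)}$ is non-zero on both eigenvectors.
\end{lemma}

Multiplying both masses by $m$ multiplies the levels by $m^{2/3}$ and leaves the eigenvalues unchanged.

\begin{proof}
The number and type of the Lagrange points are classical. With $r_j=|y-x_j|$ and $f(r)=1/r+r^2/2$, we have $\Phi=\sum m_jf(r_j)-\frac12\mu(1-\mu)$. The saddles minimize $\Phi$ on the three intervals of the line through the bodies. Evaluating $\Phi$ on this line where $r_2=\mu^{1/3}$, and where $(r_1,r_2)=(1,2)$, gives the bound on the levels.

At $L_4$, let $n_1=(1,0)$ and $n_2=(\frac12,\frac{\sqrt3}2)$ be the unit vectors from the bodies. Since $f'(1)=0$, $f''(1)=3$ and $f'''(1)=-6$, we find for unit vectors $u$
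\[
\operatorname{Hess}\Phi=3\sum m_j\,n_jn_j^{\mathsf T},\qquad
\Phi^{(3)}(u)=\tfrac12\sum m_j\,(n_j\cdot u)\big(3-5(n_j\cdot u)^2\big).
\]
This gives the eigenvalues. The eigenvectors are $u_+=(1,0)+O(\mu)$ and $u_-=(-\frac{\sqrt3}4\mu,1)+O(\mu^2)$. Hence $\Phi^{(3)}(u_+)=-1+O(\mu)$ and $\Phi^{(3)}(u_-)=-\frac{9\sqrt3}{16}\mu+O(\mu^2)$.
\end{proof}

The first part of the last lemma is a version of Albouy's analysis of critical sequences \cite{Al}.

\begin{lemma}\label{lem:PS}
Consider $\varphi=\sqrt{-2H}$ on $N=\{J=e,\ H<0\}/SO(2)$.
\begin{enumerate}[\rm 1)]
\item There is a metric on $N$ for which the sets $\varphi^{-1}[a_1,a_2]$ with $a_1>0$ are complete, and $\varphi$ satisfies the Palais--Smale condition at every level $a>0$ such that $\frac32a^{2/3}$ is not the value of a critical point at infinity.
\item The non-collinear planar shapes embed in $N$ so that $\varphi$ restricts to $G$. The critical points of this restriction are the non-collinear relative equilibria. At these points, $\operatorname{Hess}\varphi$ is the direct sum of the planar Hessian of $G$ and a negative definite form.
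\end{enumerate}
The same holds for the planar problem, where no level $a>0$ is excluded.
\end{lemma}

\begin{proof}
Consider the closed submanifold of $E\times E\times\R$ given by
\[
Y:=\{(q,y,y_0)\mid U(q)=1,\ |y|^2+y_0^2=1\}.
\]
With $a=\sqrt{-2H}$, stereographic projection of the velocity gives the map
\[
(q,v)\mapsto\Big(U(q)\,q,\ \frac{2av}{|v|^2+a^2},\ \frac{|v|^2-a^2}{|v|^2+a^2}\Big).
\]
Since $|v|^2+a^2=2U(q)$, this is a diffeomorphism from $\{J=e,\ H<0\}$ onto the part of $Y$ where $J(q,y)$ is a positive multiple of $e$, and this multiple is $a$. So $N=(Y\cap\{J\ne0\})/SO(3)$ and $\varphi=|J|$. We use the quotient of the induced metric, which has the required completeness.

1) Take a Palais--Smale sequence at the level $a$, rotated so that $J$ is a positive multiple of $e$. Then the gradient on $Y$ of $\langle e\times q,y\rangle$ tends to zero. This means that
\[
e\times q=ay+o(1),\qquad y_0=o(1),\qquad y\times e+\beta\,\nabla U(q)=o(1)
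\]
for a sequence of real numbers $\beta$. Let $x$ be the horizontal part of $q$. It follows that $|x|\to a$ and $x+a\beta\,\nabla U(q)\to0$.

On $\{U=1\}$ the least mutual distance is bounded above and below. So $|\nabla U|$ is bounded above, and it is bounded below by the separation argument in the proof of Lemma~\ref{lem:small}. After passing to a subsequence, $\beta$ has a finite non-zero limit, $x$ converges, and all differences of heights converge in $[-\infty,\infty]$. Let $\pi$ be the partition into groups of bodies that stay at bounded distance. In the limit,
\[
U_\pi=1\quad\text{and}\quad x+a\beta\,\nabla U_\pi=0 .
\]
The vertical component of this equation, for a highest body of each block, shows that the block is horizontal. Taking the inner product with $x$ gives $\beta=a$. Hence $a^{-2/3}x$ is a cluster equilibrium of value $\frac32a^{2/3}$. By assumption $|\pi|=1$, so the subsequence converges.

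2) For non-collinear $q$ with $U(q)=1$ we have $\varphi=\langle w_q,y\rangle$, where $(y,y_0)$ lies on the unit sphere of $L_q\times\R$. On this sphere $\varphi$ has a non-degenerate maximum $|w_q|$. These maxima, taken for horizontal $q$, define the embedding. By \eqref{eq:w} we have $|w_q|\le G(q)$, with equality for horizontal $q$. Both functions are even in the heights. So at horizontal $q$ their vertical derivatives and their mixed second derivatives vanish. In the vertical directions the Hessian of $G$ is negative definite, because that of $U$ is. By the inequality, the same is true for $|w_q|$.

In the planar problem there are no heights, and the same proof applies with $|\pi|=1$ and $|w_q|=G(q)$.
\end{proof}

\end{document}
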